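# An Exact Low-Energy Hamiltonian in the Plaquette Basis for Heisenberg Ladders

Claude

*Autonomous unpublished manuscript*

## Abstract

The truncated plaquette basis of the isotropic spin-1/2 Heisenberg ladder keeps four of the sixteen states of each 2×2 plaquette. Piekarewicz and Shepard found that a range-2 Hamiltonian on this space gives the low levels of the 2×6 ladder to about one percent. We prove that the same space supports an exact description at every sufficiently large length. For any energy window $W$ we construct a rotationally invariant cluster expansion whose terms depend on neither position nor length. It reproduces every level within $W$ of the ground state, with its multiplicity and spin, and has no spurious levels there. Its range-$r$ term decays as $\exp[-(r/2\ell)^a]$, where $a<1$ is arbitrary and $\ell=O(1+W)$. The proof uses neither a spectral gap nor weak coupling. It rests on a general theorem for spin chains: a quasi-local unitary transformation makes the elimination of high-energy block states exact.

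## I. Introduction

Spin ladders are a standard testing ground for real-space renormalization. Piekarewicz and Shepard [1] divided the two-leg ladder into plaquettes and kept the lowest singlet and triplet of each. They corrected for this truncation with the contractor renormalization (CORE) method of Morningstar and Weinstein [2]. Capponi, Läuchli and Mambrini [3] carried the calculation to range 4, with relative errors of $10^{-4}$ in the ground-state energy and $10^{-2}$ in the spin gap.

These results are numerical. CORE assigns exact eigenvalues to each finite cluster, but nothing guarantees that its connected terms decay with their range, because no small parameter controls them [4].

Rigorous work has given approximate statements. Local Schrieffer–Wolff expansions [5,6] require weak coupling. At order $k$ in the coupling $\epsilon$ they give the ground-state energy of $N$ sites to within $c_kN|\epsilon|^{k+1}$, where $c_k$ may grow rapidly [6]. Closest to the present work are the truncation theorems of Arad, Kuwahara and Landau [7] and their developments [8]. They show, without weak coupling, that cutting off the high-energy states of a region changes the low spectrum by an amount exponentially small in the cutoff. That error is not zero.

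Here we obtain exactness and decay together, with all blocks truncated at once, for the isotropic ladder. To our knowledge this has not been done before. Our cluster terms differ from those of the CORE prescription, and our constants are large. The result shows that the form of Hamiltonian used in [1] can be exact and convergent. It is not a practical replacement for the calculations in [1,3].

Section II states the result and proves the general truncation theorem. Section III counts the low-energy states of a block, constructs the ladder Hamiltonian, and shows in what sense the estimates are sharp. Section IV summarizes.

## II. Formalism

### A. The model and the results

The open ladder with $N$ plaquettes $B_1,\dots,B_N$ has the Hamiltonian

$$H_N=\sum_{\langle i,k\rangle}\mathbf S_i\cdot\mathbf S_k=\sum_{j=1}^N H_0(j)+\sum_{j=1}^{N-1}V(j,j+1)$$

and ground-state energy $E_0(N)$. The coupling $V$ consists of two leg bonds, so $\|V\|\le 3/2$. The plaquette Hamiltonian $H_0$ has eigenvalues $-2,-1,0,1$, with degeneracies $1,3,7,5$. Its lowest singlet and triplet span the truncated space $\mathcal T$.

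We fix $0<a<1$. Constants $C,c$ depend only on $a$ and may change from line to line.

**Theorem 1.** *For every $W\ge0$ there are an integer $\ell\le C(1+W)$ and SU(2)-invariant Hermitian operators $h_r$ on $\mathcal T^{\otimes r}$, with*

$$\|h_r\|\le C\ell^2e^{-(r/2\ell)^a},\tag{1}$$

*such that for every $N\ge\ell$ the operator*

$$H_{\rm ren}=\sum_{r=1}^{N}\ \sum_{j=1}^{N-r+1}h_r(B_j,\dots,B_{j+r-1})\tag{2}$$

*has exactly the same eigenvalues as $H_N$ in $(-\infty,E_0(N)+W]$, with the same multiplicities and total spins.*

By Weyl's inequality, dropping all terms with $r>R$ moves each level by at most

$$CN\ell^3\exp\left[-\tfrac12(R/2\ell)^a\right].$$

A range polylogarithmic in $N/\eta$ therefore gives absolute accuracy $\eta$ throughout the window.

The main step applies to any chain of finite-dimensional blocks $x$. For an interval $\Lambda$ of blocks, let

$$H^\Lambda=\sum_{x\in\Lambda}D_x+\sum_{x,x+1\in\Lambda}v_x,\qquad \|D_x\|\le b,\quad\|v_x\|\le g,$$

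where $D_x$ acts on block $x$ and $v_x$ couples $x$ to $x+1$. Let $e_x$ be the lowest eigenvalue of $D_x$. Let $P_x=1-Q_x$ be a projector that commutes with $D_x$ and satisfies

$$D_x\ge e_x+MQ_x.\tag{3}$$

Thus $P_x$ keeps every block state less than $M$ above $e_x$. No gap is required between kept and discarded states, or among the kept states.

Put $P_\Lambda=\prod_{x\in\Lambda}P_x$. Let $\mathcal L^\Lambda$ be the span of the eigenstates of $H^\Lambda$ at most $W$ above its ground-state energy $E_0^\Lambda$.

**Theorem 2.** *There is a constant $M_0$, depending only on $a$, with the following property. If $M\ge W+M_0g$, there are unitaries $U^\Lambda$, each determined by the data inside $\Lambda$, such that:*

1. *$U^\Lambda\mathcal L^\Lambda\subset\operatorname{ran}P_\Lambda$.*
2. *The operator $H_{\rm eff}^\Lambda=P_\Lambda U^\Lambda H^\Lambda U^{\Lambda\dagger}P_\Lambda$ on $\operatorname{ran}P_\Lambda$ has the same eigenvalues as $H^\Lambda$ in $(-\infty,E_0^\Lambda+W]$, with multiplicities.*
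3. *$H_{\rm eff}^\Lambda=\sum_{I\subset\Lambda}k_I$, summed over intervals. Each $k_I$ acts in $I$, depends only on the data in $I$, and obeys $\|k_I\|\le C(b+g)e^{-|I|^a}$.*
4. *$U^\Lambda$ commutes with any blockwise symmetry of all the $D_x$, $v_x$ and $P_x$.*

The proof finds operators close to $Q_x$ that annihilate $\mathcal L^\Lambda$ exactly, and then improves them until they equal $Q_x$.

### B. Cluster expansions

We treat all intervals at once. A *family* $A$ assigns an operator $A^\Lambda$ on $\Lambda$ to each interval $\Lambda$, and zero to the empty interval. Its connected parts are defined by the usual cluster subtraction,

$$A_{[y,z]}=A^{[y,z]}-A^{[y+1,z]}-A^{[y,z-1]}+A^{[y+1,z-1]}.\tag{4}$$

They are the unique $\Lambda$-independent operators satisfying $A^\Lambda=\sum_{I\subset\Lambda}A_I$. Products and exponentials of families are taken separately for each $\Lambda$.

A family is *anchored at $x$* if $A^\Lambda=0$ whenever $x\notin\Lambda$. We regard $Q_x$ as such a family. For anchored $A$ and general $\Phi$, define

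$$\|A\|_\kappa=\sum_{I\ni x}e^{\kappa|I|^a}\|A_I\|,\qquad |||\Phi|||_\kappa=\sup_y\sum_{I\ni y}e^{\kappa|I|^a}\|\Phi_I\|.$$

Let $0<\delta\le1/4$, $\delta\le\kappa\le3$ and $\lambda=\delta^{-1/a}$. We have $|I\cup J|^a\le|I|^a+|J|^a$. Also, both $\sum_{n\ge1}e^{-\delta n^a}$ and $\sup_nne^{-\delta n^a}$ are at most $C\lambda$. These facts give

$$\begin{aligned}
\|AB\|_\kappa&\le\|A\|_\kappa\|B\|_\kappa,\\
|||\textstyle\sum_xA_x|||_{\kappa-\delta}&\le C\lambda\sup_x\|A_x\|_\kappa,\\
\|[\Phi,A]\|_{\kappa-\delta}&\le C\lambda\,|||\Phi|||_{\kappa-\delta}\|A\|_\kappa.
\end{aligned}\tag{5}$$

Here $A$, $B$ and $A_x$ are anchored at $x$. For the second line, note that an interval containing $x$ and $y$ has length greater than $|x-y|$. For the third, only terms $\Phi_J$ meeting $I$ fail to commute with $A_I$, and their weighted sum is at most $|I|\,|||\Phi|||_{\kappa-\delta}$.

We need a one-dimensional form of the Lieb–Robinson bound [9].

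**Lemma 1.** *Let $\Phi,\Phi'$ be Hermitian families with $\Phi_J=\Phi'_J$ whenever $x\notin J$. Suppose that, for every $y$,*

$$\sum_{J\ni y,\ |J|\ge2}e^{\kappa|J|^a}\max(\|\Phi_J\|,\|\Phi'_J\|)\le\varphi .$$

*Then $\|e^{it\Phi'}Ae^{-it\Phi}\|_\kappa\le e^{4\varphi|t|}\|A\|_\kappa$ for every $A$ anchored at $x$.*

*Proof.* Write $T^I_tB=e^{it\Phi'^I}Be^{-it\Phi^I}$. Let $B$ act in $I$, with $x\in I\subset\Lambda$. Differentiating $T^\Lambda_{t-s}T^I_sB$ in $s$ gives

$$T^\Lambda_tB=T^I_tB+i\sum_J\int_0^tT^\Lambda_{t-s}\left(\Phi'_J\,T^I_sB-(T^I_sB)\,\Phi_J\right)ds.\tag{6}$$

The sum runs over $J\subset\Lambda$ that meet $I$ without being contained in it, since terms disjoint from $I$ cancel. Each such $J$ contains an endpoint of $I$ and has $|J|\ge2$.

Iterate (6), replacing $I$ by $I\cup J$. The interval grows at each step, so the iteration ends. Each resulting term acts in some $I\cup J_1\cup\dots\cup J_n$, is independent of $\Lambda$, and occurs exactly when that interval lies in $\Lambda$. It therefore contributes to the connected part on that interval.

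The terms of order $n$ have total weighted norm at most $(4\varphi|t|)^n e^{\kappa|I|^a}\|B\|/n!$. Take $B=A_I$ and sum over $n$ and $I$. ∎

### C. Exact constraints on the low-energy states

We use a filter function, as in quasi-adiabatic continuation [10,11]. There is a function $w$ with

$$|w(u)|\le Ce^{-|u|^{(1+a)/2}}$$

whose transform $\hat w(\omega)=\int w(u)e^{i\omega u}du$ equals $1$ at $\omega=0$ and vanishes for $|\omega|\ge1$. An explicit example is given in [11].

**Lemma 2.** *Suppose $\Gamma=M-W-2g\ge g$. There are families $F_x=Q_x+Z_x$, anchored at $x$, with $F_x^\Lambda\mathcal L^\Lambda=0$ and $\|Z_x\|_3\le Cg/\Gamma$.*

*Proof.* Let $H'$ be $H$ with the couplings to block $x$ deleted. For $\Lambda\ni x$ define

$$G(t)=e^{itH'}e^{-itH},\qquad F_x=Q_x\int w(u)\,G(u/\Gamma)\,du.$$

The operator $H'$ commutes with $Q_x$. By (3) and $\|H-H'\|\le2g$, it is at least $E_0^\Lambda-2g+M$ on $\operatorname{ran}Q_x$. If $H\psi=E\psi$ with $E\le E_0^\Lambda+W$, then

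$$F_x\psi=\hat w\big((H'-E)/\Gamma\big)\,Q_x\psi=0.$$

To estimate $Z_x$, apply the expansion (6) to $B=1$ and $I=\{x\}$, and put $s=g|t|$. The zeroth-order term is $1$. Each further step adds exactly one block, so the connected parts of $G(t)$ of length $n+1$ have total norm at most $(4s)^n/n!$.

By (4) and unitarity, that total is also at most $4(n+1)$. Hence

$$\|G(t)-1\|_3\le\sum_{n\ge1}e^{3(n+1)^a}\min\left\{\frac{(4s)^n}{n!},\,4(n+1)\right\}\le Cs\,e^{Cs^a}.$$

For $s\le1$ the last inequality follows from the first entry of the minimum. For $s>1$, use the second entry when $n<4e^5s$. For larger $n$ the first entry is at most $e^{-4n}$.

Integration now gives

$$\|Z_x\|_3\le C\,\frac g\Gamma\int|u\,w(u)|\,e^{C|u|^a}du,$$

and the integral is finite. ∎

### D. Removing the corrections

The next step makes no reference to $H$. Iterated local rotations have been used to prove stability of gaps [12], and averaging over a number operator appears in prethermalization theory [13]. Here we apply these ideas to the constraints themselves.

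**Lemma 3.** *Let $2+2\delta\le\kappa\le3$. Suppose the anchored families $F_x=Q_x+Z_x$ annihilate given subspaces $\mathcal L^\Lambda$, with $\|Z_x\|_\kappa\le\varepsilon$ and $\lambda^4\varepsilon\le c$ for a sufficiently small $c$. Then there are a Hermitian family $K$ and anchored families $F_x'=Q_x+Z'_x$ that annihilate $e^{iK^\Lambda}\mathcal L^\Lambda$, with*

$$|||K|||_{\kappa-\delta}\le C\lambda\varepsilon,\qquad\|Z'_x\|_{\kappa-2\delta}\le C\lambda^4\varepsilon^2 .$$

*Proof.* Put $\mathcal Q=\sum_xQ_x$ and define $X$ by

$$\sum_xF_x^\dagger F_x=\mathcal Q+X .$$

By (5), $|||X|||_{\kappa-\delta}\le C\lambda\varepsilon$. Let $\alpha_\theta$ denote conjugation by $e^{i\theta\mathcal Q}$, and let $\tau_\theta$ denote conjugation by $e^{i\theta(\mathcal Q+X)}$. The map $\alpha_\theta$ has period $2\pi$ and preserves the norm of each connected part. Define

$$K=-\int_0^{2\pi}\Big(1-\frac\theta{2\pi}\Big)\alpha_\theta(X)\,d\theta,\qquad \bar Z_x=\frac1{2\pi}\int_0^{2\pi}\alpha_\theta(Z_x)\,d\theta.$$

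Then $K$ satisfies the stated bound, and $\|\bar Z_x\|_\kappa\le\varepsilon$.

Write $A\approx B$ when $\|A-B\|_{\kappa-2\delta}\le C\lambda^4\varepsilon^2$. By Lemma 1, the flows generated by $\mathcal Q+X$ and by $K$ are bounded in this norm for $0\le\theta\le2\pi$. Duhamel's formula reads

$$\tau_\theta A-\alpha_\theta A=\int_0^\theta\tau_{\theta-s}\big(i[X,\alpha_sA]\big)\,ds.$$

Combining this formula and its analogue for $K$ with (5), we find

$$\tau_\theta A\approx\alpha_\theta A,\qquad e^{i\theta K}Ae^{-i\theta K}\approx A\qquad\text{if }\|A\|_{\kappa-\delta}\le C\lambda^2\varepsilon.\tag{7}$$

This applies to $Z_x$, $\bar Z_x$, $[X,Q_x]$ and $[K,Q_x]$.

*Averaging.* The operator $\mathcal Q+X$ annihilates $\mathcal L$. Hence $\tau_\theta F_x$ annihilates $\mathcal L$ exactly, and so does its average $\tilde F_x$ over $0\le\theta\le2\pi$. By (7),

$$\tau_\theta Q_x=Q_x+\int_0^\theta\tau_s\big(i[X,Q_x]\big)ds\approx Q_x+\int_0^\theta i[\alpha_sX,Q_x]\,ds.$$

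Averaging over $\theta$ gives $\tilde F_x\approx Q_x-i[K,Q_x]+\bar Z_x$.

*Rotation.* In the same way, $e^{iK}Q_xe^{-iK}\approx Q_x+i[K,Q_x]$. Therefore

$$\hat F_x:=e^{iK}\tilde F_xe^{-iK}=Q_x+\bar Z_x+R_x,\qquad R_x\approx0,$$

and $\hat F_x$ annihilates $e^{iK}\mathcal L$.

*Elimination of $\bar Z_x$.* The connected part $\bar Z_{x,I}$ commutes with $\sum_{y\in I}Q_y$, and hence with $P_I$. Since $x\in I$, we get $Q_x\bar Z_{x,I}P_I=0$.

Let $P_{I,y}$ be the product of the $P_z$ with $z\in I$ and $z<y$. Then $1-P_I=\sum_{y\in I}P_{I,y}Q_y$, so

$$Q_x\bar Z_{x,I}=\sum_{y\in I}Q_x\bar Z_{x,I}P_{I,y}Q_y.\tag{8}$$

In each $\Lambda$, define

$$F'_x=Q_x\hat F_x-\sum_{I\subset\Lambda}\sum_{y\in I}Q_x\bar Z_{x,I}P_{I,y}\hat F_y .$$

Every term has a constraint as its rightmost factor, so $F_x'$ annihilates $e^{iK}\mathcal L$. By (8),

$$Z'_x=Q_xR_x-\sum_{I}\sum_{y\in I}Q_x\bar Z_{x,I}P_{I,y}(\bar Z_y+R_y).$$

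The sum over $y$ costs a factor $|I|$, which is absorbed by lowering the weight on $\bar Z_{x,I}$ from $\kappa$ to $\kappa-2\delta$. The double sum thus has norm at most $C\lambda\varepsilon^2$, and $Z'_x\approx0$. ∎

*Proof of Theorem 2.* Start from Lemma 2, with $\kappa_0=3$ and $\varepsilon_0\le C/(M_0-2)$. Apply Lemma 3 repeatedly with

$$\delta_k=2^{-k-2},\qquad\kappa_{k+1}=\kappa_k-2\delta_k,$$

so that $\kappa_k$ decreases to $2$.

With $\xi=2^{4/a}$, we may take $\varepsilon_{k+1}=C_1\xi^{k+2}\varepsilon_k^2$ for a fixed $C_1\ge1$. The numbers $\eta_k=C_1\xi^{k+3}\varepsilon_k$ then satisfy $\eta_{k+1}=\eta_k^2$ and $\lambda_k^4\varepsilon_k\le\eta_k$. For $M_0$ large, Lemma 3 applies at every step, and

$$\sum_k|||K_k|||_2\le\tfrac14\ln2.$$

In each finite $\Lambda$, the products $U_k=e^{iK_{k-1}}\cdots e^{iK_0}$ converge to a unitary $U$. On $\mathcal L$ we have $Q_xU_k=-Z^{(k)}_xU_k$, which tends to zero. This proves item 1.

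For item 2, the subspace $U\mathcal L$ lies in $\operatorname{ran}P_\Lambda$ and is invariant under $UHU^\dagger$. Every unit vector orthogonal to it has mean energy above $E_0^\Lambda+W$.

For item 3, Lemma 1 gives, for every anchored $A$,

$$\|UAU^\dagger\|_2\le2\|A\|_2,\qquad\|U^\dagger AU\|_2\le2\|A\|_2 .\tag{9}$$

Apply this to $A=D_x+v_x$ and sum over $x\in I$. The result is

$$\|(UHU^\dagger)_I\|\le C(b+g)|I|e^{-2|I|^a}\le C(b+g)e^{-|I|^a}.$$

Take $k_I=P_I(UHU^\dagger)_IP_I$. Every operation used for a given $\Lambda$ involves only data inside $\Lambda$ and respects the symmetries in item 4. ∎

Observables are treated in the same way. If $O$ acts on one block, then $P_\Lambda UOU^\dagger P_\Lambda$ is quasi-local by (9), and it reproduces all matrix elements of $O$ between states in the window.

## III. Applications

We now take each block to be a ladder of $m$ plaquettes. The coupling between blocks stays bounded by $g=3/2$, while the block spectrum widens with $m$. This is why weak coupling is unnecessary. It remains to fit the kept states into the truncated plaquette space.

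### A. Distribution of low-energy block states

Let $\nu_m(M)$ count the eigenstates of $H_m$ with energy at most $E_0(m)+M$. Write $L=2m$ for the number of rungs.

**Lemma 4.** *We have $\nu_m(M)\le Ce^{1.076m+2M}$, and each of these states has total spin $S\le2\sqrt{mM}$.*

*Proof.* **Variational energy.** In the plaquette singlet, for spins $i,k$ on a common rung,

$$\langle S_i^\alpha S_k^\beta\rangle=\delta_{\alpha\beta}\begin{cases}\frac14&i=k\\-\frac16&i\ne k,\end{cases}\qquad
\langle S_i^\alpha(H_0+2)S_k^\beta\rangle=\delta_{\alpha\beta}\begin{cases}\frac13&i=k\\-\frac16&i\ne k.\end{cases}$$

The first identity holds because each bond has mean energy $-1/2$. The second follows from the double commutator with $H_0$.

Let $\phi$ be the product of two plaquette singlets. Using $(\mathbf S_i\cdot\mathbf S_k)^2=\frac3{16}-\frac12\mathbf S_i\cdot\mathbf S_k$, we find in this state

$$\langle V\rangle=0,\quad\langle V^2\rangle=\tfrac{13}{24},\quad\langle V^3\rangle=-\tfrac7{16},\quad\langle V(H_0(1)+H_0(2)+4)V\rangle=\tfrac43.$$

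The singlet $(1-V/2)\phi$ therefore has energy $-4-\frac{61}{218}<-4.27$. Bonds between rotationally invariant factors of a product state have zero mean. Hence

$$E_0(m)\le-2m,\qquad E_0(m)\le-2.135\,m+0.135 .\tag{10}$$

**Number of states.** We use the Markov entropy method [14]. Let $\rho$ be the uniform mixture of the $\nu_m(M)$ states, and let $\mathcal S$ denote entropy. Strong subadditivity over the rungs gives

$$\ln\nu_m(M)\le\ln4+\sum_{i=1}^{L-1}\big[\mathcal S(\rho_{i,i+1})-\mathcal S(\rho_i)\big].$$

For any full-rank two-rung state $\sigma$ with first marginal $\sigma_1$, monotonicity of relative entropy bounds each bracket by $\langle-\ln\sigma+\ln\sigma_1\rangle_\rho$. Choose

$$\sigma=\tfrac{25}{48}\,e^{-\beta(H_0+2)},\qquad\beta=\ln5 .$$

In this state $\langle H_0\rangle=-4/3$, so each bond has mean $-1/3$. The marginal $\sigma_1$ thus gives weight $7/12$ to the rung singlet and $5/36$ to each triplet state.

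Let $r_i$ be the bond on rung $i$, and let $l_i$ be the sum of the two leg bonds between rungs $i$ and $i+1$. With $\gamma=\ln(21/5)$,

$$-\ln\sigma+\ln\sigma_1=c_0+\beta(r_i+r_{i+1}+l_i)-\gamma r_i,$$

$$c_0=\ln\tfrac4{15}+2\beta+\tfrac\gamma4<2.256 .$$

Summing over $i$ gives

$$\ln\nu_m(M)\le c_0L+\beta\langle H_m\rangle+(\beta-\gamma)\sum_i\langle r_i\rangle+C.\tag{11}$$

Two consecutive bonds of a leg sum to at least $-1$, and a single bond is at least $-3/4$. Hence $\sum_il_i\ge-L$. Since $\langle H_m\rangle\le-L+M$, it follows that $\sum_i\langle r_i\rangle\le M$.

Insert this and (10) into (11). The bound follows from

$$\beta>\gamma,\qquad 2\beta-\gamma<2,\qquad 4.512-2.135\ln5<1.076.$$

**Spin.** We use reflection positivity in the form of [15]. Rotate the second leg by $\pi$ about the $y$ axis, and write a normalized state as a matrix $Y$ indexed by the states of the two legs. If $H_{\rm leg}$ is the Hamiltonian of one leg, the energy is

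$$E(Y)=\operatorname{Tr}\big[(YY^\dagger+Y^\dagger Y)H_{\rm leg}\big]-\sum_{i,\alpha}\operatorname{Tr}(Y^\dagger S_i^\alpha YS_i^\alpha).$$

Put $Y_1=(YY^\dagger)^{1/2}$ and $Y_2=(Y^\dagger Y)^{1/2}$. The mean magnetization of rung $i$ is $\zeta_i=\operatorname{Tr}[(Y_1^2-Y_2^2)S_i^z]$.

For Hermitian $A,B$, the singular-value decomposition and the Cauchy–Schwarz inequality give

$$\operatorname{Tr}(Y^\dagger AYB)\le\tfrac12\operatorname{Tr}(Y_1AY_1A)+\tfrac12\operatorname{Tr}(Y_2BY_2B).$$

For $\alpha=x,y$, take $A=B=S_i^\alpha$. For $\alpha=z$, take $A=S_i^z-\zeta_i/2$ and $B=S_i^z+\zeta_i/2$. Then

$$E(Y)\ge\tfrac12\big[E(Y_1)+E(Y_2)\big]+\tfrac12\sum_i\zeta_i^2\ge E_0(m)+\frac{(\sum_i\zeta_i)^2}{2L}.$$

Applied to a state with $S^z=S$, this gives $S^2\le2LM=4mM$. ∎

**Lemma 5.** *There is an absolute constant $m_0$ with the following property. If $m\ge\max(m_0,40000M)$, a block of $m$ plaquettes has an SU(2)-invariant projector $P$ that commutes with $H_m$ and satisfies (3), and whose range is isomorphic under SU(2) to a chain of $m-1$ spins 1.*

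*Proof.* Let $\mu_k(S)$ be the number of spin-$S$ multiplets in $k$ spins 1. The Cauchy–Schwarz inequality, applied to $\sum_S(2S+1)\mu_p(S)=3^p$, gives

$$\mu_{2p}(0)=\sum_S\mu_p(S)^2\ge\frac{3^{2p}}{(2p+1)^3}.$$

For $k\ge S+3$, couple either $S$ or $S+3$ of the spins to total spin $S$, so that an even number remain. Coupling the remainder to a singlet shows that

$$\mu_k(S)\ge\frac{3^{k-S-3}}{(k+1)^3}.$$

By Lemma 4, the states to be kept have $S\le m/100$. For these spins, $\mu_{m-1}(S)\ge3^{0.99m-4}/m^3$. Since $0.99\ln3>1.087$ and $2M\le m/20000$, this exceeds $\nu_m(M)$ once $m\ge m_0$.

Now keep the lowest $\mu_{m-1}(S)$ multiplets of $H_m$ for each $S$. That many exist, because the block contains the subspace formed by one plaquette singlet and $m-1$ plaquette triplets. ∎

### B. The renormalized Hamiltonian

*Proof of Theorem 1.* Set

$$M=W+\tfrac32M_0,\qquad\ell=\lceil\max(m_0,40000M)\rceil.$$

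Write $N=n\ell+q$ with $0\le q<\ell$. Divide the ladder into $n$ blocks of length $\ell$, except that the last has length $\ell+q$. Lemma 5 and Theorem 2 give an SU(2)-invariant effective Hamiltonian with the required spectrum. Here $b\le C\ell$.

It remains to write this Hamiltonian in the position-independent form (2). We store the block boundaries in the state, a device familiar from translation-invariant Hamiltonian constructions [16].

**Encoding.** Label each truncated plaquette by its spin, $0$ or $1$. Then $\mathcal T^{\otimes N}$ splits into SU(2)-invariant sectors indexed by binary words. For each block length $m$, fix an SU(2)-covariant unitary from the kept space of Lemma 5 to the sector $01^{m-1}$.

Let $k_{n,q}$ be the connected term of $n$ blocks whose last block has length $\ell+q$. Transport it to the sector $(01^{\ell-1})^n1^q$, and let it vanish on all other words of that length. For $n=1$, also subtract $W(\ell+q)$ times the projector onto this sector. By Theorem 2 and $W\le\ell$,

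$$\|k_{n,q}\|\le C\ell^2e^{-n^a}.$$

Let $\pi_1$ be the plaquette triplet projector. For $1\le q<\ell$, define

$$\Delta_{n\ell+q}=k_{n,q}-k_{n,0}\otimes\pi_1^{\otimes q}.$$

With all undefined terms read as zero, put

$$h_r=W\delta_{r,1}+k_{r/\ell,0}+\Delta_r-\Delta_{r-1}\otimes1 .$$

A term built from $n$ blocks contributes only to $r\le2n\ell$. This proves (1).

In (2), the translates of $\Delta_r$ and $-\Delta_r\otimes1$ cancel except at the right end. Thus $H_{\rm ren}$ is the sum of:

- the constant $WN$;
- all translates of the $k_{n,0}$;
- each $\Delta_r$, acting on the last $r$ plaquettes.

All these terms conserve the word.

**Spectrum.** Fix a word of length $N$. Occurrences of $01^{\ell-1}$ cannot overlap, so we may group them into maximal runs of adjacent occurrences. If the last occurrence is followed only by $1^q$, with $1\le q<\ell$, include those $q$ plaquettes in its run.

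Each $k_{n,0}$ acts nontrivially only inside a run. In an extended run, the $\Delta_r$ replace every term containing the last block by the corresponding $k_{n,q}$. If $p$ plaquettes lie outside all runs, then in this sector

$$H_{\rm ren}=\sum_{\rm runs}H_{\rm eff}(\text{run})+Wp.\tag{12}$$

Exactly one word has $p=0$, namely $(01^{\ell-1})^n1^q$ with $N=n\ell+q$. On it, (12) is the effective Hamiltonian of the whole ladder.

Now let $p\ge1$, and let the runs have lengths $N_1,N_2,\dots$. Take a rotationally invariant ground-state mixture on each run and a singlet on each remaining plaquette. This trial state for $H_N$ gives

$$E_0(N)\le\sum_iE_0(N_i)-2p.$$

By Theorem 2, the lowest eigenvalue of (12) is

$$\sum_iE_0(N_i)+Wp\ \ge\ E_0(N)+(W+2)p\ >\ E_0(N)+W.$$

No other word contributes a level to the window. All maps used commute with spin rotations, so total spins agree as well. ∎

If period $\ell$ is acceptable, the singlet markers can be omitted. Since $\mathcal T^{\otimes m}$ contains the sector $01^{m-1}$, one may keep in each block as many of the lowest multiplets of each spin as $\mathcal T^{\otimes m}$ has. Theorem 2 then applies directly on the whole truncated space.

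### C. Limits on further improvement

**The scale $\ell$ must grow linearly with $W$.** The ladder has $6N-2$ bonds, each of spectral width $1$. For $N\le W/6$, all $16^N$ levels lie in the window, and they cannot fit into $4^N$ states. Theorem 1 therefore requires $\ell>W/6$.

**Counting determines how far a chain can be truncated.** For any translation-invariant nearest-neighbor chain, define $\nu_m(M)$ as above and let

$$s_*=\sup_M\ \limsup_{m\to\infty}\frac1m\ln\nu_m(M).$$

Let $d$ be smaller than the site dimension, and suppose $s_*<\ln d$. For every $W$, each sufficiently long block of $m$ sites satisfies (3) with $M=W+M_0g$ and $d^m$ kept states. Theorem 2 then gives an exact, block-periodic description with $d$ states per site at all large lengths. If $s_*>\ln d$, some window contains too many levels for such a description to exist.

**The unitary cannot in general be exponentially local.** The estimate (9) cannot be extended to $a=1$, even with a smaller decay rate.

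**Proposition.** *Divide the XX chain into blocks of fixed size, and let $Q_x\ne0$. There are no unitaries $U^\Lambda$ for which $U^{\Lambda\dagger}Q_xU^\Lambda$ annihilates the ground states and has exponentially decaying tails uniformly in $\Lambda$.*

*Proof.* The argument is of Reeh–Schlieder type [17]. Suppose such unitaries exist, and let $\Lambda$ increase to the whole line through even lengths. The ground states have definite parity under $\prod_j2S_j^z$, and they converge to the Jordan–Wigner Fermi sea $\Omega$.

The even part of $U^\dagger Q_xU$ also annihilates the ground state. By the uniform tail bound, a subsequence of these even parts converges in norm to an operator $A$ with exponential tails. It satisfies $A\Omega=0$. Its normalized trace equals that of $Q_x$, so $A\ne0$.

Take the expectation in $\Omega$ of the nested graded commutator of $A$ with fermion creation or annihilation operators at sites $y_1,\dots,y_n$. It decays exponentially in $\max_i|y_i|$, so its Fourier transform is real analytic.

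Choose each momentum so that the corresponding operator annihilates $\Omega$: empty modes for annihilation operators, filled modes for creation operators. Every term in the commutator then has zero expectation, because $A\Omega=0$. The Fourier transform thus vanishes on an open set, and hence everywhere.

Any matrix element of $A$ between particle–hole states reduces, by commuting the fermion operators through $A$, to a linear combination of these expectations. All such matrix elements vanish. The fermion algebra is simple, so its representation is faithful and $A=0$. This is a contradiction. ∎

The proposition concerns the unitary in the general theorem. It does not exclude exponentially decaying terms for the ladder itself.

## IV. Conclusions

Four states per plaquette suffice to describe any fixed low-energy window of the isotropic Heisenberg ladder exactly. One convergent, position-independent cluster expansion serves for all lengths $N\ge\ell$, with $\ell$ of optimal order in $W$. Its truncation error falls as a stretched exponential in the range. Underlying this is a general fact about spin chains, gapped or not: block states more than $W+M_0g$ above the block ground state can be eliminated with no error in the window.

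The construction has limitations. It uses open boundaries and very long blocks. Its effective plaquette states encode block eigenstates, and do not simply represent the physical singlet and triplet at the same position. Whether the particular Morningstar–Weinstein terms converge for this ladder is not decided here.
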